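\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{hypothesis}{Hypothesis}[section]
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Var}{\mathrm{Var}}

\title{Concentration inequalities for random covers of closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

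\begin{abstract}
We consider a uniformly random homomorphism from the fundamental group of a closed orientable surface of genus at least two to the symmetric group $S_n$, that is, a random cover of degree $n$. We prove that every function which is $1$-Lipschitz for the Hamming distance has variance at most $n^{1+o(1)}$. The exponent is optimal, and it is the one that Maurey's inequality gives for free groups. We then apply this estimate to global parameters of the Schreier graph and to the isoperimetric profile of the cover.
\end{abstract}

\section{Introduction}

Let $\Sigma_g$ be a closed orientable surface of genus $g\geq2$. Its covers of degree $n$ with a labelled fibre correspond to the homomorphisms $\pi_1(\Sigma_g)\to S_n$, hence to the solutions in $S_n$ of
\begin{equation}\label{eq:surface}
[a_1,b_1]\cdots[a_g,b_g]=1 .
\end{equation}
The uniform measure on these solutions is one of the standard models of random closed hyperbolic surfaces (see the survey \cite{Petri}). The question studied here is whether it satisfies the concentration of measure phenomenon, and at which scale.

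Let us first recall the answer when there is no relation. If $f$ is a function of $r$ independent uniform elements of $S_n$ which is $1$-Lipschitz for the Hamming distance, the martingale argument of B.~Maurey \cite{Maurey} (see also \cite{MS,Ledoux}) gives
\begin{equation}\label{eq:maurey}
\PP\left(|f-\E f|\geq t\right)\leq2\exp\left(-\frac{t^2}{2rn}\right).
\end{equation}
Thus any parameter of a random regular graph, or of a random cover of a surface with boundary, which is insensitive to local surgery is determined up to $O(\sqrt n)$, even when its mean is unknown. Inequalities of this kind have been a basic tool for random graphs since the work of E.~Shamir and J.~Spencer \cite{SS}; see \cite{Wormald} for regular graphs.

For closed surfaces, both natural ways of using \eqref{eq:maurey} break down. The relation \eqref{eq:surface} holds with probability $(2+o(1))/n!$ \cite{MullerPuchta,LiebeckShalev}, so conditioning on it gives information only for $t$ of order $n\sqrt{\log n}$, which exceeds the diameter of the space. One cannot repeat Maurey's proof either, because it rests on exchanging two values of a permutation, and this destroys the relation.

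Much has been learned about the model by other means. M.~Magee and D.~Puder \cite{MP} computed the asymptotic number of fixed points of a given element of the group, and joint limit laws were obtained in \cite{PZ,Maoz}. The spectral gap was studied in \cite{MNP,MPvH,HMT}, and finer spectral statistics in \cite{Naud,KimTao}. These works deal with quantities which can be reached through fixed points of words. They do not control the fluctuations of, say, the maximum cut of the Schreier graph or the length of the shortest multicurve bisecting the cover. We have not found in the literature any concentration estimate which holds for all Lipschitz functions on this space, even at scale $o(n)$.

We determine the order of the fluctuations up to a subpolynomial factor. For $n$ large, every $1$-Lipschitz function $f$ on $\Hom(\pi_1(\Sigma_g),S_n)$ satisfies
$$\Var(f)\leq n\exp\left(35\sqrt{\log n\,\log\log n}\right),$$
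and some $1$-Lipschitz function has variance at least a constant times $n$. The same holds for every one-relator group whose relator contains two free handles, in the sense of Hypothesis \ref{hyp} below.

The proof applies the martingale method to independent variables from which the cover can be rebuilt. We allow branching over $n^{1-o(1)}$ marked points, which restores an approximate product structure, and we then cancel the branch points by a random procedure. This procedure almost preserves the uniform measure, and two copies of it driven by the same noise stay close. Viewing approximate solutions of \eqref{eq:surface} as branched covers to be repaired is an idea of N.~Lazarovich, A.~Levit and Y.~Minsky \cite{LLM}. Their repair serves a different purpose: it adds sheets and does not keep track of a measure. Our moves are an algebraic form of J.~Birman's point-pushing maps \cite{Birman}, and we balance them by rejection, as in the switching method of B.~McKay and N.~Wormald \cite{MW}. We use as black boxes the character estimates of \cite{LarsenShalev,LiebeckShalev} and the spectral gap of random permutations acting on pairs, in the quantitative form of \cite{CGTV}.

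Section \ref{sec:results} contains the statements and the applications, and Section \ref{sec:sketch} explains the strategy. The moves are studied in Section \ref{sec:moves} and the branched covers in Section \ref{sec:marked}. The two are combined in Section \ref{sec:closing}. Three estimates are postponed to the appendices.

\section{Setting and main results}\label{sec:results}

\subsection{Notations}

We write $[n]=\{1,\dots,n\}$, compose permutations from right to left and set $[\sigma,\tau]=\sigma\tau\sigma^{-1}\tau^{-1}$. The Hamming distance is
$$\rho(\sigma,\tau):=\#\{y\in[n]:\sigma(y)\neq\tau(y)\},$$
and it is extended to tuples by summing over coordinates. It is invariant under inversion and under left and right multiplication, so evaluating a word of length $h$ is an $h$-Lipschitz map. One can pass from $\sigma$ to $\tau$ by at most $\rho(\sigma,\tau)$ left multiplications by transpositions. A \emph{double transposition} is a product of two disjoint transpositions. Finally,
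$$\omega_n:=\exp\left(\sqrt{\log n\,\log\log n}\right)=n^{o(1)}.$$

\subsection{Assumption and general result}

\begin{hypothesis}\label{hyp}
For some $k\geq0$ and some word $U$ in the letters $z=(z_1,\dots,z_k)$,
$$\Gamma=\left\langle a,b,c,d,z_1,\dots,z_k\ \middle|\ [a,b]\,U(z)\,[c,d]\right\rangle .$$
\end{hypothesis}

\begin{rem}
$\rhd$ Taking for $U$ a product of $g-2$ commutators gives $\pi_1(\Sigma_g)$. Taking $U=z_1^2\cdots z_k^2$ with $k\geq1$ gives the closed non-orientable surfaces of genus at least $5$.\\
$\rhd$ Changing the generating set of $\Gamma$ changes $\rho$ by a bounded factor.
\end{rem}

We identify $\X_n:=\Hom(\Gamma,S_n)$ with the set of solutions in $S_n^{k+4}$ and denote by $\mu$ its uniform probability measure. The core of the paper is an isoperimetric estimate.

\begin{propo}\label{prop:iso}
There exists $n_0=n_0(\Gamma)$ such that for all $n\geq n_0$, all $\eta\in[1/n,1]$ and all $A,B\subset\X_n$ with $\mu(A)\geq1/2$ and $\mu(B)\geq\eta$,
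$$\min_{\phi\in A,\ \tilde\phi\in B}\rho(\phi,\tilde\phi)\leq\omega_n^{17}\sqrt{n/\eta}.$$
\end{propo}

It leads to our main result.

\begin{thm}\label{thm:main}
Assume Hypothesis \ref{hyp}. For $n$ large enough:
\begin{itemize}
\item[(i)] every $1$-Lipschitz function $f:(\X_n,\rho)\to\R$, with median $\mathrm{med}(f)$, satisfies
$$\mu\left(|f-\mathrm{med}(f)|\geq t\right)\leq\frac{2\,\omega_n^{34}\,n}{t^2}\quad\text{for all }t>0,\qquad\Var_\mu(f)\leq\omega_n^{35}\,n;$$
\item[(ii)] some $1$-Lipschitz function has variance at least $c_0n$, where $c_0>0$ is an absolute constant.
\end{itemize}
\end{thm}

\begin{proof}
$(i)$ Let $A=\{f\leq\mathrm{med}(f)\}$ and $B=\{f\geq\mathrm{med}(f)+t\}$, and suppose that $B$ is not empty. The distance between these sets is at least $t$, so $t\leq(k+4)n$. If $\mu(B)\geq1/n$, Proposition \ref{prop:iso} gives $\mu(B)\leq\omega_n^{34}n/t^2$. Otherwise $\mu(B)<1/n\leq(k+4)^2n/t^2$, which is smaller. The same applies to $-f$. Integrating,
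$$\Var_\mu(f)\leq n+\int_{\sqrt n}^{(k+4)n}\frac{4\,\omega_n^{34}\,n}{t}\,{\rm d}t\leq\omega_n^{35}\,n .$$

$(ii)$ Take $f=\#\{y\leq n/2:a(y)\leq n/2\}$. For uniform $a$, this variable is hypergeometric and its atoms have mass $O(n^{-1/2})$. By Lemma \ref{lem:marginal} below, the same bound holds under $\mu$. Hence, for a small absolute $\varepsilon>0$, every interval of length $\varepsilon\sqrt n$ has probability at most $1/2$.
\end{proof}

\begin{rem}
$\rhd$ The observable diameter of $(\X_n,\rho,\mu)$ is therefore $n^{1/2+o(1)}$, while its diameter is at most $(k+4)n$.\\
$\rhd$ The theorem is weaker than \eqref{eq:maurey} in two respects: it contains a factor $n^{o(1)}$, and the tail bound is polynomial. We do not know whether \eqref{eq:maurey} holds on $\X_n$ up to constants.\\
$\rhd$ Part (ii) concerns the class of all Lipschitz functions. Particular functions may fluctuate much less.
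\end{rem}

\subsection{Schreier graphs and hyperbolic surfaces}

For $\phi\in\X_n$, let $G_\phi$ be the multigraph on $[n]$ with an edge $\{y,\phi(s)y\}$ for every $y$ and every generator $s$, loops being discarded. If $\Gamma$ is the fundamental group of a closed hyperbolic surface $\Sigma$, let $\Sigma_\phi$ be the associated cover. Its isoperimetric profile is
$$I_\phi(u):=\inf\left\{\mathrm{Perimeter}(E):E\subset\Sigma_\phi,\ \mathrm{Area}(E)=u\,\mathrm{Area}(\Sigma_\phi)\right\},\qquad u\in(0,1).$$

\begin{thm}
Assume Hypothesis \ref{hyp} and let $\phi$ have law $\mu$.
\begin{itemize}
\item[(i)] The independence number, matching number, domination number, maximum cut and minimum bisection of $G_\phi$ have variance at most $n^{1+o(1)}$.
\item[(ii)] If $\Gamma=\pi_1(\Sigma)$, then $\sup_{u}\Var(I_\phi(u))\leq n^{1+o(1)}$.
\end{itemize}
\end{thm}

\begin{proof}
Each parameter in $(i)$ changes by at most $1$ when an edge is added or removed, so it is $2$-Lipschitz in $\phi$. For $(ii)$, fix a fundamental polygon of $\Sigma$. Both $\Sigma_\phi$ and $\Sigma_{\tilde\phi}$ are glued from $n$ copies of it, and the gluings differ along $O(\rho(\phi,\tilde\phi))$ sides. Copying a set polygon by polygon preserves its area and increases its perimeter by $O(\rho(\phi,\tilde\phi))$. So $I_\phi(u)$ is Lipschitz with a constant depending only on $\Sigma$. Theorem \ref{thm:main} applies in both cases.
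\end{proof}

\section{Sketch of proof}\label{sec:sketch}

From now on $n$ is large, and $C$ is a constant which depends only on $\Gamma$ and may change from line to line. We set
$$L:=\lceil\omega_n\rceil,\qquad\ell:=\lceil20\log n\rceil,\qquad N:=\lceil n^2\log n\rceil .$$
Let $m$ be the largest integer with $m\leq n/L$ and $m\equiv1\pmod 4$. Let $m_j:=\lceil m/L^j\rceil$, and let $J$ be the least index with $m_J=1$. Note that $L$ exceeds every fixed power of $\log n$, and that $J\leq1+\log n/\log L$. Hence
\begin{equation}\label{eq:param}
\frac{n}{2L}\leq m\leq\frac nL,\qquad(2J+1)m\leq n,\qquad(\log n)^J\leq L\log n .
\end{equation}

For $x=(c,d)$, write $\kappa(x)=[c,d]$. We relax the relation by asking only that $[a,b]U(z)\kappa(x)$ fix every point outside a set of $m$ marked points. Between two marks, $a$ is then determined by the other generators and by one of its values. This allows us to reduce concentration for the relaxed equation to the following form of Maurey's argument.

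\begin{lem}\label{lem:martingale}
Consider a finite product of probability spaces with the sum metric. Each factor is either the set of bijections between two sets of the same size, with the uniform measure and the Hamming distance, or a finite probability space with the discrete metric. Let $T$ be the sum of the sizes in the factors of the first kind plus the number of factors of the second kind. Then two sets of probability at least $e^{-K}$ are at distance at most $\sqrt{8TK}$.
\end{lem}

\begin{proof}
Let $F$ be $1$-Lipschitz. Reveal the $T$ values one at a time and decompose $F-\E F$ into martingale increments. Two possible values of the next entry of a bijection give conditional laws which are mapped to each other by a transposition. So, given the past, each increment lies in an interval of length $2$, and Hoeffding's lemma yields $\E e^{\lambda(F-\E F)}\leq e^{\lambda^2T/2}$ for all real $\lambda$. By Jensen's inequality, the mean of $F$ on a set of probability at least $e^{-K}$ is then within $\sqrt{2TK}$ of $\E F$. Take for $F$ the distance to one of the two sets.
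\end{proof}

It remains to restore the relation. We do this by modifying $x$ only. One random \emph{step} multiplies $\kappa(x)$ by a prescribed double transposition, changes $O(\log n)$ values and preserves the uniform law of $x$. It fails with probability $O((\log n)^4/n)$, so the expected number of failures in $m$ steps tends to zero. We arrange the steps in $2J$ \emph{layers}, each of which amplifies any perturbation by at most $(\log n)^3$. By \eqref{eq:param}, the total amplification is a bounded power of $L$.

The steps are analysed for uniform $x$. The following lemma, proved in Appendix \ref{app:marginal}, transfers the resulting estimates to $\mu$.

\begin{lem}\label{lem:marginal}
We have $|\X_n|\geq n!^{k+3}/2$. Moreover, for every $F:S_n^2\to[0,1]$,
$$\E_\mu F(c,d)\leq\frac4{n!^2}\sum_{x\in S_n^2}F(x)+n^{-2},$$
and the same bound holds for $\E_\mu F(a,b)$.
\end{lem}

\section{Control of the local moves}\label{sec:moves}

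\subsection{Pushing a transposition}

Consider triples $(c,d,t)$ in which $t$ is a transposition. We use two kinds of elementary operations:
\begin{itemize}
\item \emph{multiplying} $c$ replaces it by $tc$, and multiplying $d$ replaces it by $td$;
\item \emph{conjugating} by a letter $e\in\{c^{\pm1},d^{\pm1}\}$ replaces $t$ by $ete^{-1}$, with the current value of $e$.
\end{itemize}
The inverse of an elementary operation is an elementary operation. We define two bijections, called \emph{pushes}:
\begin{itemize}
\item[$\sA$:] multiply $d$, then conjugate by $d^{-1}$, by $c$ and by $d$, in this order;
\item[$\sB$:] multiply $d$, conjugate by $c$, multiply $c$, conjugate by $d$.
\end{itemize}

\begin{lem}\label{lem:push}
Both pushes preserve the product $\kappa(c,d)\,t$.
\end{lem}

\begin{proof}
Since $t$ is an involution,
$$\kappa(c,td)=(ctc^{-1})\,\kappa(c,d)\,t,\qquad\kappa(tc,d)=t\,\kappa(c,d)\,(dtd^{-1}).$$
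Put $d_1=td$, $t_1=ctc^{-1}$ and $\kappa_1=\kappa(c,d_1)$. The first identity gives $\kappa(c,d)t=t_1\kappa_1$. The push $\sA$ ends at $(c,d_1,ptp^{-1})$ with $p=d_1cd_1^{-1}=\kappa_1^{-1}c$, and $\kappa_1ptp^{-1}=t_1\kappa_1$. The push $\sB$ ends at $(t_1c,d_1,d_1t_1d_1^{-1})$, and the second identity gives $\kappa(t_1c,d_1)\,d_1t_1d_1^{-1}=t_1\kappa_1$.
\end{proof}

Fix two disjoint transpositions $\tau_+,\tau_-$. A \emph{proposal} consists of a sign $\epsilon$ and a word of length $\ell$, not necessarily reduced, in $\sA^{\pm1},\sB^{\pm1}$. Its \emph{source} is $\tau_\epsilon$ and its \emph{target} is $\tau_{-\epsilon}$. The set $\cP$ of proposals has $2\cdot4^\ell$ elements. The \emph{opposite} of a proposal has the other sign and the inverse word.

Let $e_1,\dots,e_h$ be the letters by which the word conjugates, in order of execution, so that $h\leq3\ell$. The \emph{track} of the proposal in $x\in S_n^2$ is the sequence of two-element sets
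$$P_0=\text{support of the source},\qquad P_i=e_i(P_{i-1})\quad(1\leq i\leq h),$$
where all letters are evaluated at the fixed pair $x$. The track is \emph{clean} if any two of the $P_i$ are equal or disjoint. The proposal is \emph{valid} for $x$ if its track is clean and $P_h$ is the support of the target.

\begin{lem}\label{lem:valid}
Suppose that a proposal is valid for $x=(c,d)$. Its word sends $(x,\tau_\epsilon)$ to $(x',\tau_{-\epsilon})$, where $x'=(\sigma c,\sigma'd)$, and $\sigma,\sigma'$ are products of at most $2\ell$ transpositions in total which depend only on the word and the track. Moreover,
$$\kappa(x')=\kappa(x)\,\tau_+\tau_- ,$$
and the opposite proposal is valid for $x'$ and leads back to $x$.
\end{lem}

\begin{proof}
Let $H$ be the group generated by the transpositions supported on $P_0,\dots,P_h$. Since the track is clean, $H$ maps each $P_i$ onto itself. So for $\sigma,\sigma'\in H$, the relations $P_i=e_i(P_{i-1})$ remain true when the letters are evaluated at $(\sigma c,\sigma'd)$. By induction on the elementary operations, the current pair always has this form, and after $i$ conjugations the current transposition is supported on $P_i$. This proves the first assertion, and Lemma \ref{lem:push} gives the formula for $\kappa(x')$. The same observation shows that the track of the opposite proposal in $x'$ is $P_h,\dots,P_0$. The inverse word undoes the original one.
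\end{proof}

\subsection{A measure-preserving step}

A \emph{list} is a sequence of $N$ independent uniform proposals. The \emph{greedy move} from $x$ applies the first proposal in the list which is valid for $x$, and does nothing if there is none. Let $\deg x$ be the number of proposals valid for $x$. Each of them is selected with probability $\psi(\deg x)$, where
$$\psi(u):=\frac{1-(1-u/|\cP|)^N}{u}=\frac1{|\cP|}\sum_{i=0}^{N-1}\left(1-\frac u{|\cP|}\right)^i$$
is decreasing on $(0,|\cP|]$.

A \emph{step} selects the first valid proposal, leading to $x'$ say, and accepts it with probability $\min\{1,\psi(\deg x')/\psi(\deg x)\}$. The step \emph{fails} if the list has no valid proposal or if the selected one is rejected, and then $x$ is left unchanged. A valid proposal is therefore carried out with probability
\begin{equation}\label{eq:metropolis}
\min\{\psi(\deg x),\psi(\deg x')\}.
\end{equation}
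By Lemma \ref{lem:valid}, the step is a symmetric Markov kernel. In particular, for fixed $\tau_\pm$ it preserves the uniform measure on $S_n^2$. The next bound is proved in Appendix \ref{app:failure}.

\begin{lem}\label{lem:failure}
Let $x$ be uniform, and let $(\tau_+,\tau_-)$ be an independent uniform pair of disjoint transpositions. The step fails with probability at most $C\ell^4/n$.
\end{lem}

We now drive two states with the same noise. We say that the greedy moves from $x$ and $\tilde x$ \emph{agree} if they multiply both states on the left by the same pair of permutations. In that case the distance between the states does not change.

\begin{lem}\label{lem:agree}
Fix any $x,\tilde x\in S_n^2$. Let $\tau_+=(y_1\,y_2)$ and $\tau_-=(y_3\,y_4)$, where the law of $(y_1,\dots,y_4)$ has atoms of mass at most $16n^{-4}$. If the list is independent of these points, the greedy moves from $x$ and $\tilde x$ disagree with probability at most $C\ell^2\rho(x,\tilde x)/n$.
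\end{lem}

\begin{proof}
Call a proposal critical if it is valid for $x$ or for $\tilde x$, and its tracks in $x$ and $\tilde x$ differ. If the list contains no critical proposal, the moves agree by Lemma \ref{lem:valid}.

Fix a proposal. If the two tracks first differ at index $i$, then $P_{i-1}$ contains one of the at most $\rho(x,\tilde x)$ points at which the two evaluations of $e_i$ differ. As $P_{i-1}$ is the image of $P_0$ by a permutation which does not depend on $P_0$, the tracks differ for at most $6\ell\rho(x,\tilde x)n$ ordered sources. For each source, at most $4$ ordered targets make the proposal valid for $x$ or $\tilde x$. So the proposal is critical with probability at most $C\ell\rho(x,\tilde x)n^{-3}$. We conclude by summing over the $N\leq\ell n^2$ entries of the list.
\end{proof}

\subsection{Stability of a layer}

A \emph{layer} is a family of double transpositions of $[m]$ with pairwise disjoint supports. Each member is stored in the \emph{slot} $s\in[m]$ equal to the least of its four points, and is written $\theta_+\theta_-$ with $\theta_+$ moving $s$. Suppose we are given $\pi\in S_n$, a list for each slot and an initial state $x$. The \emph{greedy run} visits the occupied slots in increasing order, and at each of them performs the greedy move with $\tau_\pm=\pi\theta_\pm\pi^{-1}$.

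A \emph{kick} is the left multiplication of $c$ or $d$ by a transposition. A \emph{$D$-perturbed run} starts from the same $x$ and follows the same rule, with two exceptions. It ignores at most $D$ slots, and it receives at most $D$ kicks in total, placed before, between or after the slots. We call the data \emph{stable} if, for every $D\geq1$, every $D$-perturbed run ends within distance $(\log n)^3D$ of the end of the greedy run.

\begin{propo}\label{prop:stable}
Fix a layer and a state $x$. If $\pi$ is uniform and independent of the lists, the data are stable with probability at least $1-2/n$.
\end{propo}

\begin{proof}
We may assume that $D$ is an integer. The ignored slots and the kicks can be specified in at most $n^{4D}$ ways. Fix one specification and let $Y=\lceil5D\log n\rceil$.

Follow the two runs together. At each occupied slot, reveal the list and the four relevant values of $\pi$. The supports in a layer are disjoint, so these values have not been revealed before. Each is uniform among at least $n-m\geq n/2$ points, and Lemma \ref{lem:agree} applies conditionally on the past.

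A move changes at most $4\ell$ values. So as long as there have been fewer than $Y$ disagreements, the distance between the runs is at most $2D+4\ell D+8\ell Y\leq14\ell Y$. During that time, the conditional probability of a disagreement at any slot is at most $C\ell^3Y/n$. Hence $Y$ disagreements occur with probability at most
$$\binom mY\left(\frac{C\ell^3Y}n\right)^Y\leq\left(\frac{eC\ell^3}L\right)^Y\leq e^{-Y}\leq n^{-5D}.$$
If they do not, the final distance is at most $14\ell Y\leq(\log n)^3D$. Summing over the specifications and over $D$ gives the bound $\sum_{D\geq1}n^{-D}\leq2/n$.
\end{proof}

\section{Concentration for the relaxed equation}\label{sec:marked}

Let $\sigma\in S_n$ and $y\in M\subset[n]$. The \emph{$(\sigma,M)$-segment} of $y$ is the sequence $y,\sigma y,\dots,\sigma^{j-1}y$, where its length $j\geq1$ is the first return time of $y$ to $M$. The segments are disjoint and cover the cycles of $\sigma$ which meet $M$.

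Let $b\in S_n$, let $M'\subset[n]$ have $m$ elements, and let $n_j$ be the number of $(b,M')$-segments of length $j$. We call $(b,M')$ \emph{tame} if
\begin{itemize}
\item[(T1)] $b$ has at most $L$ cycles;
\item[(T2)] every segment, and every cycle of $b$ which avoids $M'$, has length at most $L^2$;
\item[(T3)] $\prod_jn_j!\leq e^{L^3}m!/\binom nm$.
\end{itemize}
These conditions are typical, as we check in Appendix \ref{app:tame}.

\begin{lem}\label{lem:tame}
If $b$ and $M'$ are independent and uniform, then $(b,M')$ is tame with probability at least $1-n^{-2}$.
\end{lem}

A \emph{configuration} is a tuple $\beta=(a,b,z,x,\pi,\xi)$, where $(a,b,z,x)\in S_n^{k+4}$, $\pi\in S_n$ and $\xi$ is a family of lists indexed by $[2J]\times[m]$, such that
$$W:=[a,b]\,U(z)\,\kappa(x)\quad\text{fixes every point outside}\quad M:=\pi([m]).$$
It is tame if $(b,a^{-1}(M))$ is tame. The distance between two configurations is the Hamming distance between their permutations plus the number of indices at which their lists differ. For a set $E$ of configurations, we put
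$$\nu(E):=\frac1{n!^{k+4}\,m!}\sum_{a,b,z,x,\pi}\PP\left((a,b,z,x,\pi,\xi)\in E\right),$$
where the lists in $\xi$ are independent.

\begin{propo}\label{prop:marked}
Let $K\geq L^3$. Two sets $E,\tilde E$ of tame configurations with $\nu(E),\nu(\tilde E)\geq e^{-K}$ are at distance at most $CL^2\sqrt{nK}$.
\end{propo}

\begin{proof}
$\rhd$ \emph{First step: eliminating $a$.} Given a configuration, set
$$v:=\left(U(z)\kappa(x)\right)^{-1}b,\qquad M':=a^{-1}(M),\qquad\pi'(i):=a^{-1}\pi(i)\quad(i\in[m]).$$
Then $aba^{-1}=Wv$. Since $W$ permutes $M$ and fixes its complement, $Wv$ and $v$ have the same segments with respect to $M$, and the same cycles avoiding $M$. Therefore
\begin{equation}\label{eq:segments}
\text{$a$ maps the $(b,M')$-segment of $\pi'(i)$ onto the $(v,M)$-segment of $\pi(i)$, in order.}
\end{equation}
Also, on a cycle of $b$ which avoids $M'$, the permutation $a$ is determined by $b$, $v$ and one of its values.

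Call $o=(b,z,x,\pi,M')$ the \emph{outer datum}. It determines $v$ and $M$. Let $I_j$ be the set of $i\in[m]$ such that the $(v,M)$-segment of $\pi(i)$ has length $j$. Let $Y_j$ be the set of points of $M'$ whose $(b,M')$-segment has length $j$. By \eqref{eq:segments}, $\pi'$ belongs to
$$F(o):=\prod_j\mathrm{Bij}(I_j,Y_j).$$
Let $E(o)$ be the set of pairs $(\pi',\xi)$ which arise from a configuration in $E$ with outer datum $o$. Let $p(o)$ be its probability when $\pi'$ is uniform in $F(o)$ and independent of $\xi$, with $p(o)=0$ if $E(o)$ is empty. Define $\tilde E(o)$ and $\tilde p(o)$ in the same way.

By (T1), a given $(o,\pi')$ comes from at most $n^L$ values of $a$. By (T3), $|F(o)|\leq e^{L^3}m!/\binom nm$ whenever $p(o)>0$. There are $n!^{k+4}\binom nm$ tuples $o$ in which $M'$ is an arbitrary $m$-element set. So for uniform $o$,
$$e^{-K}\leq\nu(E)\leq n^Le^{L^3}\,\E\,p(o)\leq e^{2K}\,\E\,p(o).$$
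It follows that $\{p\geq e^{-4K}\}$ has probability at least $e^{-3K}-e^{-4K}\geq e^{-4K}$, and so does $\{\tilde p\geq e^{-4K}\}$.

\medskip
$\rhd$ \emph{Second step: choosing the outer data.} Represent $M'$ as the image of $[m]$ by a uniform permutation, and put $D=\sqrt{nK}$. Lemma \ref{lem:martingale} provides $o$ and $\tilde o$ such that $p(o),\tilde p(\tilde o)\geq e^{-4K}$ and
$$\rho\left((b,z,x,\pi),(\tilde b,\tilde z,\tilde x,\tilde\pi)\right)+|M'\triangle\tilde M'|\leq CD .$$
In particular $\rho(v,\tilde v)+|M\triangle\tilde M|\leq CD$.

The $(v,M)$-segment of a point of $M\cap\tilde M$ equals its $(\tilde v,\tilde M)$-segment, unless it contains a point $y$ with $v(y)\neq\tilde v(y)$ or $v(y)\in M\triangle\tilde M$. Since segments are disjoint, all but $CD$ of the $(v,M)$-segments are unchanged. The same holds for the $(b,M')$-segments. Consequently
\begin{equation}\label{eq:classes}
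\sum_j\left(|I_j\triangle\tilde I_j|+|Y_j\triangle\tilde Y_j|\right)\leq CD .
\end{equation}

\medskip
$\rhd$ \emph{Third step: choosing the bijections and the lists.} Let $\gamma:I\to Y$ be a uniform bijection, and fix $i\in I$ and $y\in Y$. Delete $i$ and $y$, and send $\gamma^{-1}(y)$ to $\gamma(i)$ if $\gamma(i)\neq y$. The result is a uniform bijection from $I\setminus\{i\}$ to $Y\setminus\{y\}$, in which at most one remaining value has changed.

Choose subsets of $I_j\cap\tilde I_j$ and of $Y_j\cap\tilde Y_j$ of the same size, as large as possible. By repeated deletions, reduce both $\mathrm{Bij}(I_j,Y_j)$ and $\mathrm{Bij}(\tilde I_j,\tilde Y_j)$ to the bijections between these two subsets. By \eqref{eq:classes}, this takes at most $CD$ deletions in total. Making the reduced bijections coincide, we obtain a coupling of the uniform measures on $F(o)$ and $F(\tilde o)$ under which $\pi'$ and $\tilde\pi'$ always differ at no more than $CD$ indices.

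Hence the pairs $(\pi',\xi)$, with $\pi'\in F(o)$, which lie within distance $CD$ of $\tilde E(\tilde o)$ have probability at least $e^{-4K}$. Apply Lemma \ref{lem:martingale} to this set and to $E(o)$, with $T=m+2Jm\leq n$. We get $(\pi',\xi)\in E(o)$ and $(\tilde\pi',\tilde\xi)\in\tilde E(\tilde o)$ at distance at most $CD$.

\medskip
$\rhd$ \emph{Last step: recovering $a$.} Take configurations in $E$ and $\tilde E$ which give rise to these data. For all but $CD$ indices $i$, we have $\pi(i)=\tilde\pi(i)$ and $\pi'(i)=\tilde\pi'(i)$, and both segments in \eqref{eq:segments} are unchanged. For such $i$, the permutations $a$ and $\tilde a$ agree on the segment of $\pi'(i)$. By (T1) and (T2), the other segments contain at most $CL^2D$ points, and at most $L^3$ points lie in no segment. So $\rho(a,\tilde a)\leq CL^2D+L^3\leq CL^2D$.
\end{proof}

\section{Restoring the relation}\label{sec:closing}

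\subsection{A local factorization of a cycle}

We need to cancel a cycle on the marks with few layers, in such a way that the layers depend locally on the cycle. Let $w$ be an $m$-cycle on $[m]$. Cutting it just before each point of $[m_j]$ divides it into \emph{$j$-arcs}. Each $j$-arc is a union of $(j-1)$-arcs, the $0$-arcs are single points, and there is only one $J$-arc. We call $w$ \emph{regular} if, for $1\leq j\leq J$, each $j$-arc consists of at most $L^2$ arcs of level $j-1$.

\begin{lem}\label{lem:plan}
At least half of the $m$-cycles are regular. To each regular $w$ one can associate $2J$ layers, containing fewer than $m$ double transpositions in total, such that:
\begin{itemize}
\item[(i)] the product of all these double transpositions, from left to right in the order of the layers, is $w^{-1}$;
\item[(ii)] if $w$ and $\tilde w$ are regular, their $i$-th layers differ in at most $2L^2\rho(w,\tilde w)$ slots, for each $i$.
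\end{itemize}
\end{lem}

\begin{proof}
We have $m_{j-1}\leq Lm_j$, so the condition at level $J$ always holds. For $j<J$ we have $(m_j-1)/(m_{j-1}-1)\geq1/(2L)$. A uniform $w$ induces a uniform cycle on $[m_{j-1}]$. In that cycle, a given point of $[m_j]$ is followed by $L^2$ points outside $[m_j]$ with probability at most $e^{-L/2}$. So $w$ is irregular with probability at most $Jme^{-L/2}\leq1/2$.

We define sets $V_j\supset[m_j]$ by induction, starting from $V_0=[m]$. Let $w_j$ be the cycle induced by $w$ on $V_j$, extended by the identity. In a $j$-arc, list the points of $V_{j-1}$ in order as $y_0,\dots,y_h$, so that $y_0\in[m_j]$. Put $q=\lfloor h/4\rfloor$ and delete $y_1,\dots,y_{4q}$. Doing this in every $j$-arc defines $V_j$.

Each $j$-arc contains at most $4$ points of $V_j$. Regularity then gives $q\leq L^2$ at every level. Since $|V_J|\leq4$ and $|V_J|\equiv m\equiv1\pmod4$, the set $V_J$ is a single point and $w_J$ is the identity.

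With indices modulo $4q+1$, the cycle $(y_0\,y_1\cdots y_{4q})$ equals $\iota\iota'$, where $\iota(y_i)=y_{1-i}$ and $\iota'(y_i)=y_{-i}$. Each of these two reflections consists of $2q$ disjoint transpositions. We group them into $q$ double transpositions by a rule on the indices which depends only on $q$. Let $\iota_j$ and $\iota_j'$ be the products of $\iota$ and $\iota'$ over all $j$-arcs. Then $w_{j-1}=w_j\iota_j\iota'_j$, that is,
$$w_{j-1}\,\iota_j'\,\iota_j=w_j .$$
We take $\iota'_j$ as layer $2j-1$ and $\iota_j$ as layer $2j$. This proves $(i)$. The total number of double transpositions is $(m-1)/2$.

If $w$ and $\tilde w$ agree at every point of a $j$-arc of $w$, then it is also a $j$-arc of $\tilde w$, and the construction inside it is the same at all levels up to $j$. For each of the two cycles, at most $\rho(w,\tilde w)$ of its $j$-arcs are not of this kind. Each of them contributes at most $L^2$ double transpositions to a layer, which proves $(ii)$.
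\end{proof}

\subsection{Coupling a cover with a configuration}

Under a probability measure $\PP$, take the following independent objects: a uniform regular cycle $w$, a uniform $\pi\in S_n$, a uniform $x_0\in S_n^2$, a family of lists $\xi$ indexed by $[2J]\times[m]$, and the variables used to accept or reject proposals. Starting from $x_0$, go through the layers of $w$ in order. At each occupied slot, perform a step with $\tau_\pm=\pi\theta_\pm\pi^{-1}$. Let $x_i$ be the state after layer $i$, and let $r$ be the total number of failures. Since steps preserve the uniform measure,
\begin{equation}\label{eq:uniform}
\text{at any fixed stage, the state is uniform and independent of $(w,\pi)$.}
\end{equation}

Let $\hat w^{-1}\in S_m$ be the ordered product of the double transpositions whose steps succeed. By Lemmas \ref{lem:valid} and \ref{lem:plan},
\begin{equation}\label{eq:what}
\kappa(x_{2J})=\kappa(x_0)\,\pi\hat w^{-1}\pi^{-1},\qquad\rho(\hat w,w)\leq4r .
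\end{equation}

We now add the other generators. An \emph{outcome} consists of the above variables together with $(a,b,z)\in S_n^{k+2}$ such that $\phi:=(a,b,z,x_{2J})$ belongs to $\X_n$. For a set $G$ of outcomes, let
$$\QQ(G):=\frac{n!^2}{|\X_n|}\sum_{a,b,z}\PP\left((a,b,z,\,\cdot\,)\in G\right).$$
By \eqref{eq:uniform}, $\QQ$ is a probability measure under which $\phi$ has law $\mu$ and is independent of $(w,\pi)$. Given $\phi$, the variables of $\PP$ have law $\PP(\,\cdot\,|\,x_{2J})$. So for any function $F$ of these variables with values in $[0,1]$, Lemma \ref{lem:marginal} gives
\begin{equation}\label{eq:transfer}
\E_\QQ F\leq4\,\E_\PP F+n^{-2}.
\end{equation}
For every outcome, \eqref{eq:what} gives
\begin{equation}\label{eq:W}
[a,b]\,U(z)\,\kappa(x_0)=\pi\hat w\pi^{-1}.
\end{equation}
Hence $\beta:=(a,b,z,x_0,\pi,\xi)$ is a configuration, and it determines $\hat w$. We call the outcome \emph{stable} if, for every $i$, layer $i$ with $\pi$, its lists and the initial state $x_{i-1}$ forms stable data.

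\begin{lem}\label{lem:Q}
\begin{itemize}
\item[(i)] $\E_\QQ\,r=o(1)$.
\item[(ii)] The outcome is stable with $\QQ$-probability $1-o(1)$.
\item[(iii)] The configuration $\beta$ is tame with $\QQ$-probability at least $1-5n^{-2}$.
\item[(iv)] Let $R\geq1$ be an integer and let $G$ be a set of outcomes on which $r\leq R$. The set $E$ of their configurations satisfies $\nu(E)\geq n^{-8R-1}\QQ(G)$.
\end{itemize}
\end{lem}

\begin{proof}
$(i)$ By \eqref{eq:uniform}, Lemma \ref{lem:failure} applies to each step conditionally on $w$. So $\E_\PP r\leq Cm\ell^4/n\leq C\ell^4/L$. Now use \eqref{eq:transfer} with $F=r/n$.

$(ii)$ Under $\PP$ and given $w$, the state $x_{i-1}$, the permutation $\pi$ and the lists of layer $i$ are independent, by \eqref{eq:uniform}. Proposition \ref{prop:stable} bounds the $\PP$-probability of instability by $4J/n$, and \eqref{eq:transfer} applies.

$(iii)$ Given $\phi$, the set $a^{-1}\pi([m])$ is uniform. Combine Lemmas \ref{lem:marginal} and \ref{lem:tame}.

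$(iv)$ Fix $(a,b,z,x_0,\pi)$. This determines $\hat w$, and by \eqref{eq:what} at most $n^{8R}$ cycles $w$ can occur in an outcome of $G$. Each value of $(w,\pi,x_0)$ has $\PP$-probability at most $2/((m-1)!\,n!^3)$. Therefore
$$\QQ(G)\leq\frac{n!^2}{|\X_n|}\cdot\frac{2\,n^{8R}}{(m-1)!\,n!^3}\cdot n!^{k+4}\,m!\;\nu(E)\leq4m\,n^{8R}\,\nu(E),$$
where we used $|\X_n|\geq n!^{k+3}/2$. Finally $4m\leq n$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:iso}}

Let $R=\lceil1/\eta\rceil$, so that $R\leq n$ and $R\leq2/\eta$. Consider the two sets of outcomes
$$G:=\{\phi\in A,\ r=0,\ \beta\text{ tame, outcome stable}\},\qquad\tilde G:=\{\phi\in B,\ r\leq R,\ \beta\text{ tame}\}.$$
By Lemma \ref{lem:Q} $(i)$--$(iii)$ and Markov's inequality,
$$\QQ(G)\geq\frac14,\qquad\QQ(\tilde G)\geq\eta-\eta\,\E_\QQ r-5n^{-2}\geq\frac1{2n}.$$
By Lemma \ref{lem:Q} $(iv)$, the two corresponding sets of configurations have $\nu$-measure at least $e^{-K}$ with $K=L^3R$. Proposition \ref{prop:marked} then provides an outcome in $G$ and an outcome in $\tilde G$, which we mark with tildes, whose configurations are at distance at most
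$$D:=L^4\sqrt{nR}.$$
Note that $R\leq D$. By \eqref{eq:W}, the permutations $\hat w$ of the two outcomes are at distance at most $CD$. By \eqref{eq:what}, it follows that $\rho(w,\tilde w)\leq CD$.

Fix $i\in[2J]$. Call a slot of layer $i$ \emph{exceptional} in any of the following cases:
\begin{itemize}
\item the layers of $w$ and $\tilde w$ differ at this slot;
\item $\pi$ and $\tilde\pi$ differ at one of the four points stored there;
\item the two lists differ;
\item the step of the second outcome fails.
\end{itemize}
By Lemma \ref{lem:plan} $(ii)$ and the disjointness of supports in a layer, there are at most $CL^2D$ exceptional slots.

The first outcome has no failure, so it follows the greedy run from $x_{i-1}$ to $x_i$. Let $\Delta_i=\rho(x_i,\tilde x_i)$. The second outcome follows a perturbation of this run. Indeed, at most $\Delta_{i-1}$ initial kicks turn $x_{i-1}$ into $\tilde x_{i-1}$. At an occupied slot which is not exceptional, the second outcome performs the greedy move with the same $\tau_\pm$ and the same list as the first. At an exceptional slot, whatever it does can be reproduced by ignoring the slot and using at most $2\ell$ kicks. We thus have a $(\Delta_{i-1}+L^3D)$-perturbed run, and the stability of the first outcome gives
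$$\Delta_i\leq(\log n)^3\left(\Delta_{i-1}+L^3D\right).$$
Since $\Delta_0\leq D$, induction and \eqref{eq:param} yield
$$\Delta_{2J}\leq\left(2(\log n)^3\right)^{2J}L^3D\leq(\log n)^{7J}L^3D\leq L^{11}D .$$
The generators $(a,b,z)$ of $\phi\in A$ and $\tilde\phi\in B$ are those of their configurations. Hence
$$\rho(\phi,\tilde\phi)\leq D+\Delta_{2J}\leq2L^{15}\sqrt{nR}\leq\omega_n^{17}\sqrt{n/\eta},$$
which proves the proposition. \qed

\appendix

\section{The law of one handle}\label{app:marginal}

We prove Lemma \ref{lem:marginal}. By the formula of Frobenius, the number of pairs with commutator $u$ is
$$\mathcal N(u)=n!\sum_\chi\frac{\chi(u)}{\chi(1)},$$
where $\chi$ runs over the irreducible characters of $S_n$. There are at most $e^{3\sqrt n}$ of them, so $\mathcal N(u)\leq e^{3\sqrt n}n!$. We use two published estimates.
\begin{itemize}
\item \cite[Theorem 1.3]{LarsenShalev}: if $u$ has at most $f\geq1$ fixed points, then $|\chi(u)|\leq\chi(1)^{1-\delta+o(1)}$ with $\delta=\log(n/f)/(2\log n)$, uniformly in $u$ and $\chi$.
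\item \cite[Theorem 1.1]{LiebeckShalev}: for fixed $s>0$, $\sum_\chi\chi(1)^{-s}=2+O(n^{-s})$.
\end{itemize}
Let $\mathcal F$ be the set of permutations with more than $\sqrt n$ fixed points, so that $|\mathcal F|\leq n!/\lceil\sqrt n\rceil!$. For $u\notin\mathcal F$, the first estimate gives $|\chi(u)|\leq\chi(1)^{4/5}$. The second, with $s=1/5$, then gives
\begin{equation}\label{eq:frob}
\mathcal N(u)=\left(1+\mathrm{sgn}(u)+o(1)\right)n!,\qquad\text{uniformly in }u\notin\mathcal F .
\end{equation}

Call $(z,c,d)$ bad if $U(z)[c,d]\in\mathcal F$. For each $z$ there are at most $|\mathcal F|e^{3\sqrt n}n!$ bad pairs $(c,d)$. So the bad tuples form a fraction $o(1)$ of all tuples, and the number of points of $\X_n$ extending them is at most
$$n!^{k+3}\,e^{6\sqrt n}/\lceil\sqrt n\rceil!=o(n^{-2})\,n!^{k+3}.$$
The map $z\mapsto\mathrm{sgn}\,U(z)$ is a group homomorphism, so $U(z)$ is even for at least half of the $z$. By \eqref{eq:frob}, $|\X_n|\geq(1-o(1))n!^{k+3}$, and each tuple which is not bad has at most $3\,n!$ extensions. This gives the bound for $(c,d)$. For $(a,b)$, repeat the argument with $[a,b]U(z)$ in place of $U(z)[c,d]$. \qed

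\section{The probability of failure}\label{app:failure}

We prove Lemma \ref{lem:failure}. Put $Z=|\cP|/\binom n2$ and $\alpha(x)=1/\max\{Z,\deg x\}$. Since $(1-Z/|\cP|)^N\leq n^{-2}$ and $\psi$ is decreasing, we have $\psi(\deg x)\geq(1-n^{-2})\alpha(x)$ whenever $\deg x\geq1$. Also $\min\{\alpha(x),\alpha(x')\}\geq\alpha(x)+\alpha(x')-1/Z$.

Sum \eqref{eq:metropolis} over the valid proposals and average over $x$. By Lemma \ref{lem:valid}, the terms $\alpha(x)$ and $\alpha(x')$ contribute equally. So the probability of success is at least
$$(1-n^{-2})\,\E\left[2\alpha(x)\deg x-\frac{\deg x}Z\right]=(1-n^{-2})\left(1-\E\left|\frac{\deg x}Z-1\right|\right).$$
It remains to bound the last expectation by $C\ell^4/n$.

Fix $x$ and a source, and choose the word uniformly. Let $q(P)$ be the probability that the track ends at $P$, and let $q'(P)$ be the probability that it is clean and ends at $P$. The ratio $\deg x/Z$ is the average, over the two signs, of $\binom n2q'$ evaluated at the support of the target. Given the source, this support is uniform among $\binom{n-2}2\geq\frac12\binom n2$ sets. Hence
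\begin{equation}\label{eq:twoterms}
\E\left|\frac{\deg x}Z-1\right|\leq2\,\E\sum_P\left|q(P)-\binom n2^{-1}\right|+2\,\PP(\text{the track is not clean}).
\end{equation}

$\rhd$ \emph{First term.} The pushes $\sA$ and $\sB$ move the track by $dcd^{-1}$ and $dc$. These two words form a basis of the free group on $c,d$, so their values are independent uniform permutations. Thus $q$ is the law at time $\ell$ of the simple random walk on two-element sets generated by two independent uniform permutations and their inverses.

We use the following case of \cite[Theorem 3.14]{CGTV}. Let $\Pi$ be a nontrivial stable irreducible representation of $S_n$, let $\sigma_1,\sigma_2$ be independent and uniform, and fix $\varepsilon>0$. Then
$$\PP\left(\left\|\Pi(\sigma_1)+\Pi(\sigma_1)^{-1}+\Pi(\sigma_2)+\Pi(\sigma_2)^{-1}\right\|\geq2\sqrt3+\varepsilon\right)=O(1/n).$$
The action on two-element sets is the sum of the trivial representation and of the stable representations indexed by $(n-1,1)$ and $(n-2,2)$. So with probability $1-O(1/n)$, all nontrivial eigenvalues of our walk are at most $0.9$ in absolute value. On this event the sum in \eqref{eq:twoterms} is at most $n\cdot0.9^\ell\leq1/n$. As it never exceeds $2$, its expectation is $O(1/n)$.

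\medskip
$\rhd$ \emph{Second term.} Fix the word and two indices $i<j$, and let $\gamma=e_j\cdots e_{i+1}$. If $\gamma$ is trivial in the free group, then $P_i=P_j$. Suppose that it is not. The set $P_i$ is uniform and independent of $x$, so for a fixed point $y$,
$$\PP(P_i\cap P_j\neq\emptyset)\leq\frac2{n-1}+2\,\PP(\gamma(y)=y).$$
Follow the trajectory of $y$ along the reduced form of $\gamma$. Until a point is repeated, each letter reveals a new value of $c^{\pm1}$ or $d^{\pm1}$. This value is a point already visited with probability at most $3\ell/(n-3\ell)$. So $\PP(\gamma(y)=y)\leq C\ell^2/n$. Summing over $i<j$ bounds the second term by $C\ell^4/n$. \qed

\section{Tameness of uniform marks}\label{app:tame}

We prove Lemma \ref{lem:tame}. If $b$ is uniform, the expectation of $2$ raised to its number of cycles is $n+1$. So (T1) fails with probability at most $(n+1)2^{-L}$.

If (T2) fails, then $L^2$ distinct consecutive points of some cycle of $b$ avoid $M'$. This has probability at most $n(1-m/n)^{L^2}\leq ne^{-L/2}$.

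Now fix $b$ satisfying (T1), and order its cycles. On each cycle, record the least point of $M'$, or the fact that there is none. Then list the lengths of the segments, cycle by cycle, starting from the recorded points. These data determine $M'$. So at most $(n+1)^Lm!/\prod_jn_j!$ sets $M'$ have a given sequence $(n_j)$. If this sequence violates (T3), their number is less than $(n+1)^Le^{-L^3}\binom nm$. Under (T2), there are at most $(n+1)^{L^2}$ possible sequences.

Altogether, $(b,M')$ fails to be tame with probability at most
$$(n+1)2^{-L}+ne^{-L/2}+(n+1)^{L+L^2}e^{-L^3}\leq n^{-2}.$$
This completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{Birman} J.~S. Birman. Mapping class groups and their relationship to braid groups. \emph{Comm. Pure Appl. Math.}, 22:213--238, 1969.

\bibitem{CGTV} C.-F. Chen, J.~Garza-Vargas, J.~A. Tropp and R.~van Handel. A new approach to strong convergence. arXiv:2405.16026.

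\bibitem{HMT} W.~Hide, D.~Macera and J.~Thomas. Spectral gap with polynomial rate for random covering surfaces. Preprint, 2025.

\bibitem{KimTao} E.~Kim and Z.~Tao. Polynomial bounds for eigenfunctions and eigenvalues on random covers of hyperbolic surfaces. arXiv:2603.01127.

\bibitem{LarsenShalev} M.~Larsen and A.~Shalev. Characters of symmetric groups: sharp bounds and applications. \emph{Invent. Math.}, 174:645--687, 2008.

\bibitem{LLM} N.~Lazarovich, A.~Levit and Y.~Minsky. Surface groups are flexibly stable. arXiv:1901.07182.

\bibitem{Ledoux} M.~Ledoux. \emph{The concentration of measure phenomenon}. American Mathematical Society, 2001.

\bibitem{LiebeckShalev} M.~W. Liebeck and A.~Shalev. Fuchsian groups, coverings of Riemann surfaces, subgroup growth, random quotients and random walks. \emph{J. Algebra}, 276:552--601, 2004.

\bibitem{MNP} M.~Magee, F.~Naud and D.~Puder. A random cover of a compact hyperbolic surface has relative spectral gap $\frac3{16}-\varepsilon$. \emph{Geom. Funct. Anal.}, 32:595--661, 2022.

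\bibitem{MP} M.~Magee and D.~Puder. The asymptotic statistics of random covering surfaces. \emph{Forum Math. Pi}, 11:e15, 2023.

\bibitem{MPvH} M.~Magee, D.~Puder and R.~van Handel. Strong convergence of uniformly random permutation representations of surface groups. Preprint, 2025.

\bibitem{Maoz} Y.~Maoz. Asymptotic independence for random permutations from surface groups. arXiv:2310.18637.

\bibitem{Maurey} B.~Maurey. Construction de suites sym\'etriques. \emph{C. R. Acad. Sci. Paris S\'er. A-B}, 288:A679--A681, 1979.

\bibitem{MW} B.~D. McKay and N.~C. Wormald. Uniform generation of random regular graphs of moderate degree. \emph{J. Algorithms}, 11:52--67, 1990.

\bibitem{MS} V.~D. Milman and G.~Schechtman. \emph{Asymptotic theory of finite dimensional normed spaces}. Lecture Notes in Mathematics 1200, Springer, 1986.

\bibitem{MullerPuchta} T.~W. M\"uller and J.-C. Puchta. Character theory of symmetric groups and subgroup growth of surface groups. \emph{J. London Math. Soc.}, 66:623--640, 2002.

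\bibitem{Naud} F.~Naud. Random covers of compact surfaces and smooth linear spectral statistics. arXiv:2209.07941.

\bibitem{Petri} B.~Petri. Bass notes of random hyperbolic surfaces of large genus. arXiv:2607.06331.

\bibitem{PZ} D.~Puder and T.~Zimhoni. Local statistics of random permutations from free products. \emph{Int. Math. Res. Not.}, 2024.

\bibitem{SS} E.~Shamir and J.~Spencer. Sharp concentration of the chromatic number on random graphs $G_{n,p}$. \emph{Combinatorica}, 7:121--129, 1987.

\bibitem{Wormald} N.~C. Wormald. Models of random regular graphs. In \emph{Surveys in combinatorics, 1999}, pages 239--298. Cambridge University Press, 1999.

\end{thebibliography}

\end{document}
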